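\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mcvoyrubel}{The McVoy--Rubel theorem}
\newtheorem*{amar}{Amar's theorem}
\newtheorem*{sasane}{Sasane's theorem}

\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\Hol}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mult}{\operatorname{Mult}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Noncoherence of algebras of holomorphic functions]
{Noncoherence of algebras of bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
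We prove that the algebras of bounded holomorphic functions on the bidisk
and on the unit ball of $\C^2$ are not coherent. This settles the
dimension left open by the theorem of McVoy and Rubel for one variable
and the counterexamples of Amar for three or more variables.
More generally, $H^\infty(X)$ is not coherent whenever the connected
complex manifold $X$ carries two bounded holomorphic functions with
independent differentials. This covers every bounded domain in $\C^n$,
$n\ge2$. The construction also applies to the multiplier algebra of the
Drury--Arveson space in two variables. On polydisks and on bounded
domains with $C^2$ boundary, we find two polynomials whose principal
ideals have an intersection that is not finitely generated.
Finally, we construct a plane domain $\Omega$ for which
$H^\infty(\Omega)$ is not coherent.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

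For a connected complex manifold $X$, write $\Hol(X)$ for the algebra of
holomorphic functions on $X$, and $H^\infty(X)$ for the subalgebra of
bounded ones, normed by $\|f\|_\infty=\sup_X|f|$. The unit disk is
denoted by $\D$ and the unit ball of $\C^n$ by $\B_n$.
If $A$ is a unital subalgebra of $\Hol(X)$ and $f_1,\ldots,f_m\in A$, put
\[
 \I(f_1,\ldots,f_m)=f_1A+\cdots+f_mA.
\]

The algebra $A$ is \emph{coherent} if, for every such finite family,
the module of relations
\[
 \Big\{(g_1,\ldots,g_m)\in A^m:\ \sum_{\ell=1}^m f_\ell g_\ell=0\Big\}
\]
is finitely generated. Since $A$ is an integral domain, this holds if
and only if the intersection of any two finitely generated ideals is
finitely generated; see \cite{Ch,Gl}. Coherence of $H^\infty(X)$ is thus
a version of Oka's coherence theorem with bounds.
For the disk it was established in 1976 \cite{MR}.

\begin{mcvoyrubel}
The algebra $H^\infty(\D)$ is coherent.
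\end{mcvoyrubel}

In 1981, Amar \cite{A} showed that the situation changes in
higher dimensions.

\begin{amar}
For $n\ge3$, the algebras $H^\infty(\D^n)$ and $H^\infty(\B_n)$ are not
coherent.
\end{amar}

Algebras with boundary regularity behave differently: already the disk
algebra fails to be coherent \cite{MR}. For such algebras in several
variables, see Amar \cite{A}, Hickel \cite{H}, and Mortini and Sasane
\cite{MS}.

The Drury--Arveson space $H^2_n$ is the Hilbert space on $\B_n$ with
reproducing kernel $(1-\langle z,w\rangle)^{-1}$. Its multiplier algebra
$\Mult(H^2_n)$ equals $H^\infty(\D)$ when $n=1$. The following analogue
of Amar's theorem was obtained in \cite{S}.

\begin{sasane}
For $n\ge3$, the algebra $\Mult(H^2_n)$ is not coherent.
\end{sasane}

These theorems leave one dimension undecided; see the introduction
of \cite{S}.

\medskip
\noindent\textbf{Question:}
Are $H^\infty(\D^2)$, $H^\infty(\B_2)$ and $\Mult(H^2_2)$ coherent?
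\medskip

There is an algebraic reason for the gap. In three variables, the
relations among a fixed number of holomorphic germs may require
arbitrarily many generators; compare \cite{Br}. In two variables, the
relations among $m$ germs form a free module of rank at most $m$.
Counting local generators therefore cannot answer the question.

Our first main result gives a negative answer for $H^\infty$, with no
convexity or smoothness assumption on the domain.

\begin{thm}\label{t1}
Let $X$ be a connected complex manifold, and suppose that
$d\varphi\wedge d\psi\not\equiv0$ for some $\varphi,\psi\in H^\infty(X)$.
Then there exist $f,f_1,f_2\in H^\infty(X)$ such that the ideal
\[
 \I(f)\cap\I(f_1,f_2)
\]
is not finitely generated. In particular, $H^\infty(\Omega)$ is not
coherent for any bounded domain $\Omega\subset\C^n$, $n\ge2$.
\end{thm}

The proof starts from a counterexample of Xu, Yang and Yuan
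\cite[Theorem~1.1]{XYY} to Wolff's ideal theorem for slice regular
functions. They take two Blaschke products $B$ and $C$ with nearby
zeros, differentiate an assumed ideal relation at the zeros of $B$, and
contradict the Schwarz--Pick bound for a coefficient. Pairs of this kind
go back to Rao \cite{R}.

We use such a pair to exclude every finite set of generators.
The smallness of $C$ at the zeros of $B$ realizes prescribed vanishing
conditions on the lines $B=0$ as an ideal quotient. We group the zeros
in clusters, so that the conditions at the $k$th cluster approximate the
ideal $(z,w)^k$, which needs $k+1$ generators. The Schwarz lemma then
shows that bounded coefficients act on a cluster almost as constants.
Splitting a monomial ideal in this way is a classical device in
algebraic geometry \cite{Ha}, and the plan of placing increasingly bad
examples along a sequence is that of \cite{A,S}.

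The argument uses little information about the algebra.
Theorem~\ref{t1} is a special case of the following statement.

\begin{thm}\label{t2}
Let $X$ be a connected complex manifold, and let
$\Phi=(\varphi,\psi):X\to\D^2$ be holomorphic, with
$\|\varphi\|_\infty=1$ and $d\varphi\wedge d\psi\not\equiv0$.
Let $A$ be a unital subalgebra of $\Hol(X)$. Assume that there is
$E\in A$, $E\not\equiv0$, such that
\begin{equation}\label{eq:contains}
 E\cdot(F\circ\Phi)\in A,\qquad F\in H^\infty(\D^2),
\end{equation}
and that there is a continuous function $\rho:X\to[1,\infty)$ such that
\begin{equation}\label{eq:growth}
 \sup_X\frac{|h|}{\rho}<\infty,\qquad h\in A.
\end{equation}
Then there exist $f,f_1,f_2\in A$ such that $\I(f)\cap\I(f_1,f_2)$ is
not finitely generated.
\end{thm}

Part~(ii) of the next corollary answers the rest of the question.
We write $A^\infty(\Omega)$ for the algebra of holomorphic functions on
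$\Omega$ whose derivatives of all orders extend continuously to
$\overline\Omega$.

\begin{cor}\label{c1}
Let $n\ge2$. None of the following algebras is coherent:
\begin{enumerate}
\item any algebra $A$ that satisfies \eqref{eq:growth} and
$A^\infty(\Omega)\subset A\subset\Hol(\Omega)$, where
$\Omega\subset\C^n$ is a bounded domain;
\item the multiplier algebra $\Mult(H^2_n)$;
\item the Nevanlinna classes of $\B_n$ and $\D^n$.
\end{enumerate}
\end{cor}

We turn to principal ideals. The local rings of a complex manifold are
factorial, so two principal ideals meet locally in a principal ideal, in
every dimension. On the standard domains, the intersection in $H^\infty$
can fail to be finitely generated even for polynomials of degree at
most two.

\begin{thm}\label{t3}
Let $n\ge2$.
\begin{enumerate}
\item
Let $\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary.
There exist polynomials $f_1,f_2$ of degree one such that
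$\I(f_1)\cap\I(f_2)$ is not finitely generated in $H^\infty(\Omega)$.
For $\Omega=\B_n$, one may take
\[
 f_1=1-z_1,\qquad f_2=z_2.
\]
\item
The same conclusion holds in $H^\infty(\D^n)$ for
\[
 f_1=(1-z_1)(1-z_2),\qquad f_2=z_1-z_2.
\]
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{t3} is independent of Theorem~\ref{t1}.
It uses Fatou's theorem, in place of clusters, to find regions where the
coefficients are almost constant.

By Theorem~\ref{t1}, a bounded domain with coherent $H^\infty$ must lie
in the plane. Our last result shows that this condition is not
sufficient.

\begin{thm}\label{t4}
There is a domain $\Omega$, obtained from $\D$ by removing a sequence of
disjoint closed disks, and there is a Blaschke product $B$, such that
$\I(1-z)\cap\I(B)$ is not finitely generated in $H^\infty(\Omega)$.
\end{thm}

\begin{rem}
The function $\rho$ in \eqref{eq:growth} may grow arbitrarily fast, but
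the condition cannot be omitted, because $\Hol(\D^2)$ is coherent.
Indeed, a sheaf of relations on a complex surface is locally free.
On a connected Stein surface it is spanned by finitely many global
sections, and these generate all global sections by Cartan's Theorem~B.
\end{rem}

\begin{rem}
We do not know whether two principal ideals suffice in Theorem~\ref{t1}
for every bounded domain in $\C^n$, $n\ge2$.
\end{rem}

Section~\ref{s2} contains the facts on ideal quotients and Blaschke
products that we need. Theorems~\ref{t1} and~\ref{t2} and
Corollary~\ref{c1} are proved in Section~\ref{s3}.
Section~\ref{s4} is devoted to Theorems~\ref{t3} and~\ref{t4}.

\section{Preliminaries}\label{s2}

\subsection{Ideal quotients and singular matrices}

Let $A$ be a unital subalgebra of $\Hol(X)$. For an ideal $J\subset A$
and a nonzero $f\in A$, put
\[
 (J:f)=\{h\in A:fh\in J\}.
\]
Then
\begin{equation}\label{eq:quotient}
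 \I(f)\cap J=f\cdot(J:f).
\end{equation}
Multiplication by $f$ is injective, because $X$ is connected. Hence
$\I(f)\cap J$ is finitely generated if and only if $(J:f)$ is.

To exclude $m$ generators, we will compare a diagonal matrix of size
$m+1$ with a matrix of rank at most $m$.

\begin{lem}\label{lrank}
Let $P$ and $Q$ be complex $(m+1)\times(m+1)$ matrices. Suppose that $P$
is diagonal, that $|P_{jj}|\ge\lambda$ for all $j$, and that $Q$ is
singular. Then
\[
 \max_{j,s}|P_{js}-Q_{js}|\ge\frac{\lambda}{m+1}.
\]
\end{lem}

\begin{proof}
Choose $v\in\ker Q$ and an index $j$ with $\max_s|v_s|=|v_j|=1$. Then
\[
 \lambda\le|(Pv)_j|=|((P-Q)v)_j|\le(m+1)\max_s|P_{js}-Q_{js}|.\qedhere
\]
\end{proof}

\subsection{Blaschke products with nearby zeros}

For $a\in\D$, let $b_a(z)=(z-a)/(1-\bar az)$, so that
\begin{equation}\label{eq:factor}
 1-|b_a(z)|^2=\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}.
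\end{equation}
We use the following form of the Schwarz lemma, due to F.~Riesz
\cite[Chapter~II]{G}. If $B$ is a Blaschke product,
$u\in H^\infty(\D)$, and $u/B$ is holomorphic in $\D$, then
\begin{equation}\label{eq:riesz}
 \|u/B\|_\infty=\|u\|_\infty.
\end{equation}

In the next lemma, functions of $z$ are also regarded as functions of
$(z,w)\in\D^2$.

\begin{lem}\label{lpair}
Let $B$ be a Blaschke product with simple zeros
$\alpha_1,\alpha_2,\ldots$, and let $\theta_1,\theta_2,\ldots$ be finite
Blaschke products. There exist a Blaschke product $C$ and a function
$G\in H^\infty(\D^2)$ with the following properties.
\begin{enumerate}
\item
For every $\nu$, we have $C(\alpha_\nu)\ne0$, and $G(\alpha_\nu,\cdot)$
is a constant multiple of $\theta_\nu$.
\item
If $H\in H^\infty(\D^2)$ and $H(\alpha_\nu,\cdot)/\theta_\nu$ is
holomorphic in $\D$ for every $\nu$, then
\[
 CH=BU+GV\qquad\text{for some }U,V\in H^\infty(\D^2).
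\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $B_\nu=B/b_{\alpha_\nu}$. Then $B_\nu(\alpha_\nu)\ne0$, and
$B_\nu(\alpha_\mu)=0$ for $\mu\ne\nu$. Choose points $\alpha_\nu'\in\D$,
none of them a zero of $B$, such that
\[
 |b_{\alpha'_\nu}(\alpha_\nu)|\le4^{-\nu}|B_\nu(\alpha_\nu)|^2.
\]
Since $|\alpha'_\nu-\alpha_\nu|\le2\cdot4^{-\nu}$, these points satisfy
the Blaschke condition. Their Blaschke product $C$ satisfies
\begin{equation}\label{eq:Csmall}
 0<|C(\alpha_\nu)|\le4^{-\nu}|B_\nu(\alpha_\nu)|^2.
\end{equation}
Define
\[
 G(z,w)=\sum_{\nu\ge1}2^{-\nu}B_\nu(z)\theta_\nu(w).
\]
Then $\|G\|_\infty\le1$ and
$G(\alpha_\nu,w)=2^{-\nu}B_\nu(\alpha_\nu)\theta_\nu(w)$.
This proves (i).

For $H$ as in (ii), set
\[
 V(z,w)=\sum_{\nu\ge1}
 \frac{2^\nu C(\alpha_\nu)}{B_\nu(\alpha_\nu)^2}\,
 B_\nu(z)\,\frac{H(\alpha_\nu,w)}{\theta_\nu(w)}.
\]
By \eqref{eq:riesz} and \eqref{eq:Csmall}, the $\nu$th term has norm at
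most $2^{-\nu}\|H\|_\infty$. Thus $V\in H^\infty(\D^2)$, and
\[
 G(\alpha_\nu,w)V(\alpha_\nu,w)=C(\alpha_\nu)H(\alpha_\nu,w).
\]
The zeros of $B$ are simple, so $U=(CH-GV)/B$ is holomorphic in $\D^2$.
It is bounded by \eqref{eq:riesz}, applied for each fixed $w$.
\end{proof}

\section{Counterexamples to coherence}\label{s3}

We first treat a single cluster of lines in the bidisk. We then place
one cluster at each point of a sequence in $X$.

\subsection{An estimate for one cluster}

Fix $k\ge1$, $0<\varepsilon\le1/2$, and distinct complex numbers
$x_1,\ldots,x_k$ of modulus at most $\varepsilon$. Consider the ideal
\[
 \mathcal S=\left\{h\in H^\infty(\D^2):\
 h(x_\ell,y)=O(|y|^\ell)\text{ as }y\to0,\quad 1\le\ell\le k\right\}.
\]
For $h\in H^\infty(\D^2)$, write $h(x,y)=\sum_{j\ge0}h^{[j]}(x)y^j$.
Cauchy's estimate gives $\|h^{[j]}\|_\infty\le\|h\|_\infty$.
If $h\in\mathcal S$, then $h^{[j]}(x_\ell)=0$ for $\ell>j$.
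We can therefore define linear functionals on $\mathcal S$ by
\begin{equation}\label{eq:Lambda}
 \Lambda_j(h)=\frac{h^{[j]}}{\beta_j}(0),\qquad
 \beta_j=\prod_{j<\ell\le k}b_{x_\ell},\qquad 0\le j\le k,
\end{equation}
where $\beta_k=1$. The number $\Lambda_j(h)$ plays the role of the
Taylor coefficient of $x^{k-j}y^j$.

\begin{lem}\label{lcluster}
Let $h\in\mathcal S$ and $1\le j\le k$.
\begin{enumerate}
\item
For every $u\in H^\infty(\D^2)$,
\[
 |\Lambda_j(uh)-u(0,0)\Lambda_j(h)|
 \le2\varepsilon\|u\|_\infty\|h\|_\infty.
\]
\item
If $h(x_\ell,\cdot)\equiv0$ for every $\ell$, then
$|\Lambda_j(h)|\le\varepsilon\|h\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le s\le j$, equation \eqref{eq:riesz} and the identity
$|b_{x_\ell}(0)|=|x_\ell|$ give
\[
 |\Lambda_s(h)|\le\|h\|_\infty,\qquad
 \left|\frac{\beta_s}{\beta_j}(0)\right|\le\varepsilon^{j-s}.
\]
Since $(uh)^{[j]}=\sum_{s=0}^ju^{[j-s]}h^{[s]}$, we have
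\[
 \Lambda_j(uh)=\sum_{s=0}^j
 u^{[j-s]}(0)\,\frac{\beta_s}{\beta_j}(0)\,\Lambda_s(h).
\]
The term with $s=j$ is $u(0,0)\Lambda_j(h)$. The other terms contribute
at most $(\varepsilon+\varepsilon^2+\cdots)\|u\|_\infty\|h\|_\infty$.
This proves (i).

In (ii), the function $h^{[j]}/\beta_0$ is holomorphic, and
\[
 |\Lambda_j(h)|
 =\left|\frac{\beta_0}{\beta_j}(0)\right|
  \left|\frac{h^{[j]}}{\beta_0}(0)\right|
 \le\varepsilon^j\|h\|_\infty.\qedhere
\]
\end{proof}

\subsection{Failure of finite generation}

\begin{proof}[Proof of Theorem~\ref{t2}]
The order of the choices matters. We fix the centers of the clusters and
all constants attached to them before we choose the sizes of the
clusters.

\smallskip
\noindent\emph{Step 1. Centers and local coordinates.}
The set where $E\ne0$ and $d\varphi\wedge d\psi\ne0$ is open and dense
in $X$. Since $\|\varphi\|_\infty=1$, it contains points $p_k$, $k\ge1$,
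such that
\[
 \Phi(p_k)=(a_k,w_k),\qquad |a_k|<|a_{k+1}|,\qquad 1-|a_k|\le2^{-k}.
\]
The map $\Phi$ is a submersion at $p_k$, so it has a local holomorphic
right inverse through $p_k$. Choose $0<r_k\le(1-|a_k|)/2$ so small that
the closed disks $D_k=\{|z-a_k|\le r_k\}$ are pairwise disjoint and that
there is a holomorphic map $\sigma_k$, from a neighborhood of
$\overline{\D}{}^2$ to $X$, with
\[
 \sigma_k(0,0)=p_k,\qquad
 \Phi(\sigma_k(x,y))=T_k(x,y):=(a_k+r_kx,\ w_k+r_ky).
\]
Put
\[
 R_k=\max_{\overline{\D}{}^2}\rho\circ\sigma_k\ge1,\qquad
 \eta_k=\prod_{q\ne k}\Big(\min_{a\in D_q}|b_a(a_k)|\Big)^q.
\]
Every factor of $\eta_k$ is positive, because $a_k\notin D_q$.
By \eqref{eq:factor},
\[
 1-|b_a(a_k)|^2\le\frac{4(1-|a|)}{1-|a_k|}
 \le\frac{6\cdot2^{-q}}{1-|a_k|},\qquad a\in D_q.
\]
As $\sum_qq2^{-q}<\infty$, it follows that $\eta_k>0$. Define
\begin{equation}\label{eq:choice}
 \lambda_k=2^{-k}\left(\frac{r_k}2\right)^k\eta_k\min\{1,|E(p_k)|\},
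 \qquad
 \varepsilon_k=\frac{\lambda_k}{kR_k^2}.
\end{equation}
Thus $0<\varepsilon_k\le1/2$.

\smallskip
\noindent\emph{Step 2. The three functions.}
For $1\le\ell\le k$, set
\[
 x_{k,\ell}=\frac{\ell\varepsilon_k}{k},\qquad
 \alpha_{k,\ell}=a_k+r_kx_{k,\ell}\in D_k,\qquad
 \theta_{k,\ell}=(b_{w_k})^\ell.
\]
The points $\alpha_{k,\ell}$ are distinct, and
$\sum_{k,\ell}(1-|\alpha_{k,\ell}|)\le2\sum_kk2^{-k}<\infty$.
Let $B$ be their Blaschke product. Enumerate the pairs $(k,\ell)$ in any
order, and take $C$ and $G$ from Lemma~\ref{lpair}.
By \eqref{eq:contains}, the functions
\[
 f=E\cdot(C\circ\varphi),\qquad
 f_1=E\cdot(B\circ\varphi),\qquad
 f_2=E\cdot(G\circ\Phi)
\]
belong to $A$. Moreover, $f\not\equiv0$, since $\varphi$ is an open map.
In view of \eqref{eq:quotient}, it suffices to show that
\[
 \mathfrak a=\big(\I(f_1,f_2):f\big)
\]
is not finitely generated.

Let $\mathcal S_k$ and $\Lambda_{k,j}$ be the ideal and the functionals
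\eqref{eq:Lambda} attached to $x_{k,1},\ldots,x_{k,k}$. We claim that
\begin{equation}\label{eq:local}
 h\circ\sigma_k\in\mathcal S_k,\qquad h\in\mathfrak a,\quad k\ge1.
\end{equation}
Indeed, let $fh=f_1u+f_2v$ with $u,v\in A$. Cancel $E$, compose with
$\sigma_k$, and put $x=x_{k,\ell}$. This gives
\[
 C(\alpha_{k,\ell})\,h(\sigma_k(x_{k,\ell},y))
 =G(\alpha_{k,\ell},w_k+r_ky)\,v(\sigma_k(x_{k,\ell},y)).
\]
By Lemma~\ref{lpair}(i), the right side is $O(|y|^\ell)$ and
$C(\alpha_{k,\ell})\ne0$. Hence \eqref{eq:local} holds.

\smallskip
\noindent\emph{Step 3. A sequence of elements of $\mathfrak a$.}
For $1\le j\le q$, define
\[
 H_{j,q}(z,w)=2^{-q}\left(\frac{w-w_q}{2}\right)^j
 \frac{B(z)}{\prod_{\ell=1}^jb_{\alpha_{q,\ell}}(z)},
 \qquad
 H_j=\sum_{q\ge j}H_{j,q}.
\]
We have $\|H_{j,q}\|_\infty\le2^{-q}$, so $\|H_j\|_\infty\le1$.
The function $H_{j,q}(\alpha_{k,\ell},\cdot)$ vanishes identically
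unless $q=k$ and $\ell\le j$. In that case it is a constant multiple of
$(w-w_k)^j$. Thus $H_j(\alpha_{k,\ell},\cdot)/\theta_{k,\ell}$ is always
holomorphic, and in particular $H_j\circ T_k\in\mathcal S_k$.
Lemma~\ref{lpair}(ii) gives $CH_j=BU_j+GV_j$ with
$U_j,V_j\in H^\infty(\D^2)$. Put $h_j=E\cdot(H_j\circ\Phi)$. Then
\[
 fh_j=f_1\cdot E\,(U_j\circ\Phi)+f_2\cdot E\,(V_j\circ\Phi),
\]
and \eqref{eq:contains} shows that $h_j\in\mathfrak a$.

We now evaluate the functionals on $H_j\circ T_k$. Let $1\le j,s\le k$.
The function $H_{j,k}\circ T_k\in\mathcal S_k$ is the product of $y^j$
and a function of $x$. Hence $\Lambda_{k,s}(H_{j,k}\circ T_k)=0$ for
$s\ne j$. The number $d_{k,j}=\Lambda_{k,j}(H_{j,k}\circ T_k)$ satisfies
\[
 |d_{k,j}|=2^{-k}\left(\frac{r_k}{2}\right)^j
 \prod_{j<\ell\le k}\frac{|b_{\alpha_{k,\ell}}(a_k)|}{x_{k,\ell}}\;
 \prod_{q\ne k}\prod_{\ell=1}^q|b_{\alpha_{q,\ell}}(a_k)|.
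\]
Each quotient in the first product equals
$r_k/|1-\bar\alpha_{k,\ell}a_k|\ge r_k/2$, and the double product is at
least $\eta_k$. Consequently,
\begin{equation}\label{eq:diagonal}
 |E(p_k)d_{k,j}|\ge\lambda_k.
\end{equation}
The remainder $(H_j-H_{j,k})\circ T_k$ has norm at most one and vanishes
on all the lines $x=x_{k,\ell}$. By Lemma~\ref{lcluster}(ii),
\begin{equation}\label{eq:offdiagonal}
 \left|\Lambda_{k,s}(H_j\circ T_k)-d_{k,j}\delta_{js}\right|
 \le\varepsilon_k.
\end{equation}

\smallskip
\noindent\emph{Step 4. Exclusion of $m$ generators.}
Suppose that $\mathfrak a=\I(g_1,\ldots,g_m)$, and write
\begin{equation}\label{eq:relation}
 h_j=\sum_{\mu=1}^mu_{j\mu}g_\mu,\qquad
 u_{j\mu}\in A,\quad 1\le j\le m+1.
\end{equation}
By \eqref{eq:growth}, there is $L\ge1$ such that the finitely many
functions $E$, $g_\mu$, $u_{j\mu}$ are bounded by $L\rho$ on $X$.
Their compositions with $\sigma_k$ have norm at most $LR_k$ on $\D^2$.

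Fix $k\ge m+1$. For $1\le j,s\le m+1$, put
\[
 P_{js}=E(p_k)d_{k,j}\delta_{js},\qquad
 Q_{js}=\sum_{\mu=1}^mu_{j\mu}(p_k)\,\Lambda_{k,s}(g_\mu\circ\sigma_k).
\]
The entries $Q_{js}$ are defined because of \eqref{eq:local}, and $Q$
has rank at most $m$. Since
$h_j\circ\sigma_k=(E\circ\sigma_k)(H_j\circ T_k)$,
Lemma~\ref{lcluster}(i) and \eqref{eq:offdiagonal} give
\[
 |\Lambda_{k,s}(h_j\circ\sigma_k)-P_{js}|\le3LR_k\varepsilon_k.
\]
Applying Lemma~\ref{lcluster}(i) to each term of \eqref{eq:relation},
we also have
\[
 |\Lambda_{k,s}(h_j\circ\sigma_k)-Q_{js}|\le2mL^2R_k^2\varepsilon_k.
\]
Lemma~\ref{lrank}, together with \eqref{eq:diagonal} and
\eqref{eq:choice}, now yields
\[
 \frac{\lambda_k}{m+1}\le(2m+3)L^2R_k^2\varepsilon_k
 =\frac{(2m+3)L^2\lambda_k}{k}.
\]
The numbers $m$ and $L$ do not depend on $k$, so this fails for
large $k$.
\end{proof}

\subsection{Particular algebras}

\begin{proof}[Proof of Theorem~\ref{t1}]
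The functions $\varphi$ and $\psi$ are not constant. After division by
their norms, they map $X$ into $\D$ by the maximum principle.
Theorem~\ref{t2} applies to $A=H^\infty(X)$ with $E=\rho=1$.
For a bounded domain in $\C^n$, take $\varphi=z_1$ and $\psi=z_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
(i) Multiplying the coordinates by nonzero constants, we may assume that
$\Omega\subset\D^n$ and that $1$ lies in the closure of $z_1(\Omega)$.
Set
\[
 \varphi=\frac{1+z_1}{2},\qquad \psi=\frac{z_2}{2},\qquad
 E=\exp\big(-(1-z_1)^{-1/2}\big),
\]
with the principal branch of the root. On $\D^n$ we have
\[
 1-|\varphi|^2\ge\frac{|1-z_1|^2}{4},\qquad
 \re(1-z_1)^{-1/2}\ge\frac{|1-z_1|^{-1/2}}{\sqrt2}.
\]
Let $F\in H^\infty(\D^2)$. By the first inequality and Cauchy's
estimates, each derivative of $F\circ\Phi$ is $O(|1-z_1|^{-N})$ for some
$N$. By the second, each derivative of $E$ is $O(|1-z_1|^N)$ for every
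$N$. All derivatives of $E\cdot(F\circ\Phi)$ are therefore bounded on
the convex set $\D^n$, and so they extend continuously to its closure.
This proves \eqref{eq:contains}, and Theorem~\ref{t2} applies.

(ii) Multipliers are bounded, so \eqref{eq:growth} holds with $\rho=1$.
The coordinate functions are contractive multipliers of $H^2_n$
\cite{Ar}. If $u\in H^\infty(\D)$, then $u(z_1)$ is a multiplier of norm
at most $\|u\|_\infty$. For polynomials this is von Neumann's
inequality. The general case follows by taking Fej\'er means, since
closed balls of the multiplier algebra are closed under pointwise
limits. Now take $\Phi=(z_1,z_2/2)$ and $E=1$. For
$F\in H^\infty(\D^2)$, the series
\[
 F\circ\Phi=\sum_{j\ge0}2^{-j}F^{[j]}(z_1)z_2^j
\]
converges in the multiplier norm. Hence \eqref{eq:contains} holds.

(iii) These classes consist of the holomorphic functions $h$ for which
the means of $\log^+|h(r\xi)|$ over the sphere, respectively the torus,
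stay bounded as $r\to1$. They are algebras containing $H^\infty$.
Let $d(z)$ be the distance from $z$ to the boundary. Estimating the
Poisson kernel gives $\log^+|h|\le C_hd^{\,1-2n}$ in both cases.
Thus \eqref{eq:growth} holds with $\rho=\exp(d^{-2n})$, and (i) applies.
\end{proof}

\section{Intersections of principal ideals}\label{s4}

For Theorem~\ref{t3}, we restrict an ideal quotient to an analytic disk,
where it becomes a module of functions on a half-plane with a power
bound. For Theorem~\ref{t4}, we return to clusters and let small holes
take the place of the second variable.

\subsection{Lacunary series on a half-plane}

For $\alpha>0$ and $1\le\tau<2$, put
\begin{equation}\label{eq:lacunary}
 v_{\alpha,\tau}(\zeta)=\sum_{\nu\ge0}
 (\tau2^{-\nu})^\alpha\exp(-\tau2^{-\nu}\zeta),\qquad\re\zeta>0.
\end{equation}
These functions are bounded and holomorphic in the right half-plane.

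\begin{lem}\label{lhalf}
Let $\alpha>0$, $x_0\ge0$, and $\Pi=\{\re\zeta>x_0\}$.
Let $g_1,\ldots,g_m$ be holomorphic in $\Pi$, and suppose that, for some
constant $L$,
\begin{equation}\label{eq:power}
 |g_\mu(\zeta)|\le L(\re\zeta-x_0)^{-\alpha},\qquad\zeta\in\Pi.
\end{equation}
Then the module $\sum_{\mu=1}^mg_\mu H^\infty(\Pi)$ contains
$v_{\alpha,\tau}$ for at most $m$ values of $\tau\in[1,2)$.
\end{lem}

\begin{proof}
Suppose that $\tau_1,\ldots,\tau_{m+1}\in[1,2)$ are distinct and that
\begin{equation}\label{eq:halfrelation}
 v_{\alpha,\tau_j}=\sum_{\mu=1}^mu_{j\mu}g_\mu,\qquad
 u_{j\mu}\in H^\infty(\Pi).
\end{equation}
Let $u$ denote the matrix $(u_{j\mu})$. All limits of functions below
are locally uniform in $\{\re\zeta>0\}$.

We first find integers $N_k\to\infty$ and real numbers $y_k$ such that
\begin{equation}\label{eq:flat}
 u(iy_k+2^{N_k}\zeta)\longrightarrow u^0
\end{equation}
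for a constant matrix $u^0$. By Montel's theorem, a subsequence of the
functions $u(2^N\zeta)$ converges to a bounded holomorphic function
$u^*$ on the right half-plane. By Fatou's theorem, $u^*$ has a
nontangential limit $u^0$ at some point $iy$, $y\in\mathbb R$.
Thus $u^*(iy+2^{-k}\zeta)\to u^0$. Let $K_1\subset K_2\subset\cdots$ be
a compact exhaustion of the half-plane. For each $k$, choose $N\ge2k$
in the subsequence so large that
\[
 \big\|u\big(2^N(iy+2^{-k}\zeta)\big)-u^*(iy+2^{-k}\zeta)\big\|
 \le\frac1k,\qquad\zeta\in K_k.
\]
Then \eqref{eq:flat} holds with $N_k=N-k$ and $y_k=2^Ny$.

Next, set $S_kg(\zeta)=2^{\alpha N_k}g(iy_k+2^{N_k}\zeta)$.
By \eqref{eq:power},
\[
 |S_kg_\mu(\zeta)|\le L(\re\zeta-2^{-N_k}x_0)^{-\alpha}.
\]
Passing to a subsequence, we may assume that $S_kg_\mu\to g_\mu^*$ for
every $\mu$. The substitution $q=N_k-\nu$ in \eqref{eq:lacunary} gives
\[
 S_kv_{\alpha,\tau_j}(\zeta)=\sum_{q\le N_k}
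 \gamma_{j,q,k}\,(\tau_j2^q)^\alpha\exp(-\tau_j2^q\zeta),
 \qquad|\gamma_{j,q,k}|=1.
\]
Along a diagonal subsequence, $\gamma_{j,q,k}\to\gamma_{j,q}$ for all
$j$ and all $q\in\mathbb Z$. The series
$\sum_{q\in\mathbb Z}(\tau_j2^q)^\alpha\exp(-\tau_j2^qx)$ converges for
every $x>0$. By dominated convergence, $S_kv_{\alpha,\tau_j}$ tends to
\[
 v_j^*(\zeta)=\sum_{q\in\mathbb Z}
 \gamma_{j,q}\,(\tau_j2^q)^\alpha\exp(-\tau_j2^q\zeta),
 \qquad|\gamma_{j,q}|=1.
\]
Equations \eqref{eq:halfrelation} and \eqref{eq:flat} show that
$v_1^*,\ldots,v_{m+1}^*$ lie in the complex linear span of
$g_1^*,\ldots,g_m^*$.

On the other hand, $\tau_j2^q=\tau_s$ only when $q=0$ and $j=s$. Hence
\[
 \lim_{T\to\infty}\frac1{2T}\int_{-T}^Tv_j^*(1+it)e^{i\tau_st}\,dt
 =\gamma_{j,0}\,\tau_j^\alpha e^{-\tau_j}\delta_{js}.
\]
The $m+1$ functions $v_j^*$ are therefore linearly independent, which is
a contradiction.
\end{proof}

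\subsection{Polynomial generators}

\begin{proof}[Proof of Theorem~\ref{t3}]
In both parts $f_1$ will have no zeros in the domain. Put
$\omega=f_2/f_1$. By \eqref{eq:quotient}, we must show that
\[
 \mathfrak d=\big(\I(f_1):f_2\big)
 =\{h\in H^\infty:\omega h\in H^\infty\}
\]
is not finitely generated. For this it is enough to find $\alpha>0$, a
half-plane $\Pi=\{\re\zeta>x_0\}$ with $x_0\ge0$, and a holomorphic map
$\iota$ from $\Pi$ into the domain, such that
\begin{itemize}
\item[(a)] for each $h\in\mathfrak d$, the function $h\circ\iota$ obeys
a bound of the form \eqref{eq:power};
\item[(b)] for each $\tau\in[1,2)$, there is $h_\tau\in\mathfrak d$ with
$h_\tau\circ\iota=v_{\alpha,\tau}$.
\end{itemize}
Indeed, composing a finite set of generators with $\iota$ would then
contradict Lemma~\ref{lhalf}. Below we write $t_\nu=\tau2^{-\nu}$.

(i) Choose a point of $\overline\Omega$ farthest from the origin.
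At this boundary point, $\Omega$ is tangent to a ball containing it.
Since the boundary is $C^2$, it is also tangent there to a ball
contained in it. After a dilation and a unitary change of coordinates,
\[
 \B'=\{z:|z-(1-r)e_1|<r\}\subset\Omega\subset\B_n
\]
for some $0<r\le1$, where $e_1=(1,0,\ldots,0)$. For $\Omega=\B_n$, take
$r=1$ and keep the coordinates. Set
\[
 f_1=1-z_1,\qquad f_2=z_2,\qquad\zeta=\frac{1+z_1}{1-z_1}.
\]
We use $(\zeta,\omega)$ as coordinates on the part of the plane
$z_3=\cdots=z_n=0$ where $z_1\ne1$. There, $\B'$ is given by
$|1-z_1|^2+|z_2|^2<2r\re(1-z_1)$. Dividing by $|1-z_1|^2$, we can
rewrite this as
\begin{equation}\label{eq:innerball}
 |\omega|^2<r(\re\zeta-x_0),\qquad x_0=\frac1r-1.
\end{equation}
Take $\alpha=1/2$ and
$\iota(\zeta)=\big((\zeta-1)/(\zeta+1),0,\ldots,0\big)$.
For $h\in\mathfrak d$ and fixed $\zeta\in\Pi$, the maximum principle on
the $\omega$-disk \eqref{eq:innerball} gives
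\[
 |h(\iota(\zeta))|\le
 \frac{\|\omega h\|_\infty}{\sqrt{r(\re\zeta-x_0)}}.
\]
This is (a).

For (b), let $h_\tau=v_{1/2,\tau}(\zeta)$, a bounded function on $\B_n$.
On $\B_n$ we have $|\omega|^2<(1-|z_1|^2)/|1-z_1|^2=\re\zeta$.
Therefore
\[
 |\omega h_\tau|\le\sum_{\nu\ge0}
 (t_\nu\re\zeta)^{1/2}\exp(-t_\nu\re\zeta).
\]
The numbers $t_\nu\re\zeta$ form a geometric sequence with ratio $1/2$,
so this sum is bounded by an absolute constant.
Hence $h_\tau\in\mathfrak d$.

(ii) Put $\zeta_j=(1+z_j)/(1-z_j)$ for $j=1,2$. Each $\zeta_j$ ranges
over the right half-plane, and
\[
 \omega=\frac{z_1-z_2}{(1-z_1)(1-z_2)}=\frac{\zeta_1-\zeta_2}{2}.
\]
Take $\alpha=1$ and $x_0=0$. Let $\iota(\zeta)$ be the point with
$\zeta_1=\zeta_2=\zeta$ and $z_3=\cdots=z_n=0$. For $h\in\mathfrak d$,
the Schwarz--Pick lemma in the variable $\zeta_1$ gives
\[
 |h(\iota(\zeta))|
 =2\left|\frac{\partial(\omega h)}{\partial\zeta_1}(\iota(\zeta))\right|
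 \le\frac{\|\omega h\|_\infty}{\re\zeta},
\]
which is (a).

For $t>0$, consider the holomorphic function
\[
 W_t=\left(\frac{e^{-t\zeta_1/2}-e^{-t\zeta_2/2}}{t\omega}\right)^2.
\]
It is the square of a difference quotient of $e^{-s}$ at two points of
the right half-plane. Thus
\[
 |W_t|\le\min\left\{1,\frac4{t^2|\omega|^2}\right\},\qquad
 W_t(\iota(\zeta))=e^{-t\zeta}.
\]
The function $h_\tau=\sum_{\nu\ge0}t_\nu W_{t_\nu}$ is bounded, and
$h_\tau\circ\iota=v_{1,\tau}$. Moreover,
\[
 |\omega h_\tau|\le\sum_{\nu\ge0}
 \min\left\{t_\nu|\omega|,\frac4{t_\nu|\omega|}\right\}\le8.
\]
This proves (b).
\end{proof}

\subsection{A plane domain}

\begin{proof}[Proof of Theorem~\ref{t4}]
Put $y_k=2^{-k}$ and $a_k=1-y_k$, and let $B$ be the Blaschke product
with zeros $a_k$, $k\ge1$. Up to a rotation, this is the product $B$ of
\cite[Lemma~3.1]{XYY}. For $k\ge4$ and $1\le j\le k$, set
$a_{k,j}=a_k+jy_k^3$, and define
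\[
 \Omega=\D\setminus\bigcup_{k\ge4}\bigcup_{j=1}^k
 \left\{|z-a_{k,j}|\le y_k^4\right\}.
\]
The removed disks are disjoint and accumulate only at $1$, so $\Omega$
is a domain. Since $1-z$ has no zeros in $\Omega$, we have
$\I(1-z)\cap\I(B)=(1-z)B\cdot M$, where
\[
 M=\{g\in\Hol(\Omega):\ (1-z)g\text{ and }Bg\text{ are bounded}\}.
\]
We show that the $H^\infty(\Omega)$-module $M$ is not finitely
generated.

\smallskip
\noindent\emph{Step 1. Estimates near a cluster.}
For $k\ge4$, consider the following circles in $\Omega$:
\[
 \Gamma_k:\ |z-a_k|=\frac{y_k}8,\qquad
 \gamma_{k,j}:\ |z-a_{k,j}|=\frac{y_k^3}2,\qquad
 \gamma'_{k,j}:\ |z-a_{k,j}|=2y_k^4.
\]
The closed disks bounded by the circles $\Gamma_k$ are disjoint.
The set $\Sigma_k=\bigcup_j\gamma_{k,j}$ lies within distance
$(k+1)y_k^3\le y_k/16$ of $a_k$, and its distance from every
$\gamma'_{k,j}$ is at least $y_k^3/4$.

Let $z\in\Gamma_k$, $q\ge1$, and $Y=\max\{y_k,y_q\}$. Then
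$|z-a_q|\ge Y/8$ and $7Y/8\le|1-a_qz|\le3Y$. Together with
\eqref{eq:factor}, this gives
\[
 |b_{a_q}(z)|\ge\frac1{24},\qquad
 1-|b_{a_q}(z)|^2\le6\cdot2^{-|k-q|}.
\]
Hence $|B|\ge\delta$ on every $\Gamma_k$, for an absolute constant
$\delta>0$.

For $g\in\Hol(\Omega)$, let $\langle g\rangle_k$ be its mean over
$\Gamma_k$. Apply Cauchy's formula at $z\in\Sigma_k$ in the region
bounded by $\Gamma_k$ and the circles $\gamma'_{k,j}$. The Cauchy
integral over $\Gamma_k$ differs from $\langle g\rangle_k$, its value at
$a_k$, by at most $16(k+1)y_k^2\max_{\Gamma_k}|g|$. The integral over
$\gamma'_{k,j}$ has modulus at most $8y_k\max_{\gamma'_{k,j}}|g|$.
Therefore
\begin{equation}\label{eq:cauchy}
 \max_{\Sigma_k}|g-\langle g\rangle_k|
 \le8ky_k\Big(\max_{\Gamma_k}|g|+\max_j\max_{\gamma'_{k,j}}|g|\Big).
\end{equation}

If $u\in H^\infty(\Omega)$, then \eqref{eq:cauchy} gives
$u-\langle u\rangle_k=O(ky_k)$ on $\Sigma_k$.
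If $g\in M$, then $g=O(1)$ on $\Gamma_k$ because $|B|\ge\delta$ there,
and $g=O(1/y_k)$ on $\gamma'_{k,j}$ because $|1-z|\ge y_k/2$ there.
So \eqref{eq:cauchy} gives $g=O(k)$ on $\Sigma_k$. The functionals
\[
 \Theta_{k,s}(g)=\frac1{2\pi i\,y_k^3}\int_{\gamma_{k,s}}g(z)\,dz,
 \qquad 1\le s\le k,
\]
consequently satisfy
\begin{equation}\label{eq:planefreeze}
 \Theta_{k,s}(ug)-\langle u\rangle_k\Theta_{k,s}(g)=O(k^22^{-k}),
\end{equation}
with a constant depending only on $u$ and $g$.

\smallskip
\noindent\emph{Step 2. Exclusion of $m$ generators.}
On $\Omega$ we have $|z-a_{k,j}|>y_k^4$, and
\[
 |1-z|\le|z-a_{k,j}|+y_k,\qquad
 |B(z)|\le\frac{|z-a_k|}{y_k}\le\frac{|z-a_{k,j}|+ky_k^3}{y_k}.
\]
It follows that
\[
 \frac{y_k^3\,|1-z|}{|z-a_{k,j}|}\le2,\qquad
 \frac{y_k^3\,|B(z)|}{|z-a_{k,j}|}\le y_k^2+ky_k\le1.
\]
Hence, for every $j\ge1$, the series
\[
 h_j(z)=\sum_{k\ge\max\{j,4\}}\frac1{k^2}\,\frac{y_k^3}{z-a_{k,j}}
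\]
converges locally uniformly in $\Omega$ and defines an element of $M$.
By the residue theorem, $\Theta_{k,s}(h_j)=k^{-2}\delta_{js}$ for
$k\ge\max\{j,s,4\}$.

Suppose that $g_1,\ldots,g_m$ generate $M$, and write
$h_j=\sum_\mu u_{j\mu}g_\mu$ for $1\le j\le m+1$, with bounded
coefficients. For large $k$, \eqref{eq:planefreeze} gives
\[
 k^{-2}\delta_{js}
 -\sum_{\mu=1}^m\langle u_{j\mu}\rangle_k\Theta_{k,s}(g_\mu)
 =O(k^22^{-k}),\qquad1\le j,s\le m+1.
\]
The sums form a matrix of rank at most $m$. By Lemma~\ref{lrank}, we
obtain $k^{-2}=O(k^22^{-k})$ as $k\to\infty$, which is false.
\end{proof}

\end{document}
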